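\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\eps}{\varepsilon}

\title{Lotka--Volterra competition under random switching:\\
a short proof of the Bena\"{\i}m--Lobry classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bena\"{\i}m and Lobry proved that when a competitive Lotka--Volterra system switches at random between two environments favoring the same species, the signs of two invasion rates decide between coexistence and the extinction of either species. We give a short proof of their theorem, with exponential convergence in total variation throughout the coexistence regime. Apart from textbook facts, it uses only Harris's ergodic theorem.
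\end{abstract}

\paragraph{MSC:} 60J25; 92D25
\paragraph{Keywords:} Competition, Random switching, Invasion rates, Extinction, Persistence

{\small\tableofcontents}

\section{Introduction}

In a constant environment, the better of two competitors for one resource is expected to eliminate the other. Hutchinson \cite{Hu} proposed that environmental change can prevent this outcome. For periodic Lotka--Volterra equations, his idea was confirmed by Cushing \cite{Cu} and by de Mottoni and Schiaffino \cite{MS}. Bena\"{\i}m and Lobry \cite{BL} then showed that random alternation between two environments can save the species that loses in both, and can even eliminate the one that wins in both. They also determined when each outcome occurs. Our purpose is to give a simpler proof of this classification.

An \emph{environment} $\E$ is a list of positive numbers $(a,b,c,d,\alpha,\beta)$. In it, the abundances $x,y$ of two species $\x,\y$ follow the vector field
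\[
F=(xf,\;yg),\qquad f=\alpha(1-ax-by),\qquad g=\beta(1-cx-dy).
\]
We call $\E$ \emph{favorable to $\x$} if $a<c$ and $b<d$, and \emph{favorable to $\y$} if $a>c$ and $b>d$.

The proof in \cite{BL} combines the theory of stochastic persistence \cite{Ben}, support and Lie bracket theorems for switched flows \cite{BH,BLMZ}, and a bracket computed by machine. It also needs a theorem of Malrieu and Zitt \cite{MZ}, obtained from the explicit invariant density on the axes and the convex order of Beta laws. It gives convergence in total variation for generic parameters.

Bena\"{\i}m, Hurth and Strickler \cite{BHS}, building on \cite{LLC}, removed the machine computation and the genericity assumption. They use an accessible zero of an averaged vector field, found by distinguishing three configurations of phase portraits, together with the weak bracket condition from \cite{BL} and the general theorems of \cite{Ben,BLMZ}. More recently, general extinction and persistence theories were developed in \cite{FS,HS}. The classification is recovered in \cite{HS}, which refers to earlier work for accessibility and brackets. The proof below uses none of these results.

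\subsection{Model, notation and main results}

Fix two environments $\E_0,\E_1$, \emph{both favorable to $\x$}, and index their coefficients and functions by $0$ and $1$. Let $(I_t)$ be the Markov chain on $\{0,1\}$ that leaves $i$ at rate $\lambda_i>0$, and let
\[
(\dot X_t,\dot Y_t)=F_{I_t}(X_t,Y_t),\qquad Z_t=(X_t,Y_t,I_t).
\]
For $s\in[0,1]$, the field $F_s=(1-s)F_0+sF_1$ comes from an \emph{averaged environment} $\E_s$. Its coefficients satisfy $\alpha_s=(1-s)\alpha_0+s\alpha_1$, $\alpha_sa_s=(1-s)\alpha_0a_0+s\alpha_1a_1$, and so on. We write $\Phi^s_t$ for its flow and put $p_s=1/a_s$. The interval with endpoints $p_0,p_1$ is denoted $[p_0,p_1]$ whatever their order.

Take any $\eta>0$ such that all $a_i,b_i,c_i,d_i$ lie in $(\eta,1/\eta)$. Every $F_s$ increases $x+y$ where $0<x+y\le\eta$ and decreases it where $x+y\ge1/\eta$. Hence the compact convex set
\[
K=\{(x,y)\in\RR_+^2:\ \eta\le x+y\le1/\eta\}
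\]
is positively invariant. As in \cite{BL}, the state space is $M=K\times\{0,1\}$. Let $M_+$ be the part of $M$ where $xy>0$, let $P_t$ be the transition kernel of $Z$, and let $\Pi_t=\frac1t\int_0^t\delta_{Z_r}\,dr$.

On $\{y=0\}$ the process has a unique invariant probability $\mu$, and on $\{x=0\}$ it has a unique one $\hat\mu$ (Lemma \ref{lem:axis}). The \emph{invasion rates} are
\[
\Lambda_\y=\int g_i(x,0)\,d\mu(x,i),\qquad \Lambda_\x=\int f_i(0,y)\,d\hat\mu(y,i).
\]
For a process started in $M_+$, the classification reads as follows.
\begin{description}
\item[(a)] If $\Lambda_\x>0>\Lambda_\y$, species $\y$ dies out.
\item[(b)] If $\Lambda_\x<0<\Lambda_\y$, species $\x$ dies out.
\item[(c)] If both rates are negative, exactly one species dies out.
\item[(d)] If both are positive, $Z$ converges exponentially fast to an absolutely continuous invariant law on $M_+$.
\end{description}
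The precise statements are Theorems \ref{th:ext} and \ref{th:pers}. They contain Theorems 3.1, 3.3, 3.4 and 4.1 of \cite{BL} and the improvement in \cite{BHS}. The separate description of the support of the invariant law, Theorem 4.5 of \cite{BL}, is not considered here.

The proof rests on three observations.
\begin{enumerate}
\item The equation for $1/X$ is linear up to a term $Y/X$. One pathwise comparison therefore gives both the extinction estimates and the Lyapunov inequality (Lemma \ref{lem:comp}).
\item Two moment identities place each invasion rate between two explicit numbers (Proposition \ref{prop:between}). This replaces \cite{MZ}.
\item Switching can hold $x$ constant while $y$ climbs to a zero of an averaged field. From that point, two jumps produce a density (Lemma \ref{lem:doeblin}). This replaces the brackets and the case analysis.
\end{enumerate}
Comparison with the one-species dynamics is an old idea; see Chesson and Ellner \cite{CE} and, for switched equations, \cite{DD,DDY,NY}. The use of a zero of an averaged field comes from \cite{BHS}, and holding $x$ constant is a sliding motion in the sense of Filippov \cite{Fi}. We keep from \cite{BL} the zero--one argument for extinction and the use of Harris's theorem with the function $x^{-\theta}+y^{-\theta}$. To our knowledge, the proof of Proposition \ref{prop:between} and the construction in Lemma \ref{lem:doeblin} have not appeared before.

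Section \ref{sec:inv} treats the invasion rates, Section \ref{sec:ext} extinction, and Section \ref{sec:pers} persistence. Section \ref{sec:ill}, which the proofs do not use, computes $\mu$ and shows that all four cases occur.

\section{Invasion rates}\label{sec:inv}

We write $C$ for positive constants that depend only on the environments and $\eta$, and we put $\kappa=\min(\alpha_0,\alpha_1,\beta_0,\beta_1)$. The lemmas and the proposition of Sections \ref{sec:inv} and \ref{sec:ext} do not use the assumption that $\E_0,\E_1$ favor $\x$. Each therefore has a \emph{mirror} version, obtained by exchanging $(x,\alpha,a,b)$ with $(y,\beta,d,c)$.

Along any trajectory with $X>0$,
\begin{equation}\label{eq:lin}
\frac{d}{dt}\frac1X=\alpha_I\Big(a_I+b_I\frac YX-\frac1X\Big).
\end{equation}

\begin{lemma}\label{lem:axis}
On $\{y=0\}$ the process has a unique invariant probability $\mu$, and $\mu$ is carried by $[p_0,p_1]\times\{0,1\}$. From every initial point with $y=0$, almost surely, $\Pi_t\to\mu$ weakly and the limit set of $X_t$ is $[p_0,p_1]$.
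\end{lemma}

\begin{proof}
By \eqref{eq:lin}, $u=1/X$ solves $\dot u=\alpha_I(a_I-u)$. Two solutions driven by the same path of $I$ approach each other at rate at least $\kappa$. If $I$ is stationary and indexed by $\RR$, one solution is
\[
u^*_t=\int_{-\infty}^t a_{I_r}\,\alpha_{I_r}\exp\Big(-\int_r^t\alpha_{I_q}\,dq\Big)dr,
\]
a weighted average of $a_0$ and $a_1$. It depends only on the past of $I$, so the law $\mu$ of $(1/u^*_0,I_0)$ is invariant. Since $I$ is ergodic, Birkhoff's theorem shows that the occupation measure of $(1/u^*_t,I_t)$ tends to $\mu$ almost surely. Solutions merge and both values of $I_0$ have positive probability, so the same holds from every initial point. This also gives uniqueness.

The limit set of $X_t$ is an interval contained in $[p_0,p_1]$. It contains both endpoints because $I$ makes arbitrarily long stays in each state.
\end{proof}

Let $\xi$ solve $\dot\xi=\xi f_I(\xi,0)$ with $\xi_0=1/\eta$, and put
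\[
A_t=\int_0^t g_{I_r}(\xi_r,0)\,dr.
\]
Both depend on the path of $I$ alone. We have $|\dot A_t|\le C$ and, by Lemma \ref{lem:axis}, $A_t/t\to\Lambda_\y$ almost surely.

\begin{lemma}[Comparison]\label{lem:comp}
If $Z_0\in M_+$, then for all $t\ge0$,
\begin{gather}
0\le\xi_t-X_t\le C\Big(\frac{e^{-\kappa t}}{X_0}+\int_0^te^{-\kappa(t-r)}\frac{Y_r}{X_r}\,dr\Big),\label{eq:comp}\\
\log\frac{Y_t}{Y_0}=A_t+\int_0^t\beta_{I_r}\big(c_{I_r}(\xi_r-X_r)-d_{I_r}Y_r\big)\,dr.\label{eq:log}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, $v=1/X-1/\xi$ solves $\dot v=\alpha_I(b_IY/X-v)$, with $0\le v_0\le1/X_0$. Variation of constants and the identity $\xi-X=\xi Xv$ give \eqref{eq:comp}. Formula \eqref{eq:log} is the equation for $Y$, integrated.
\end{proof}

\subsection{Averaged environments}

\begin{proposition}\label{prop:between}
Let $s=\lambda_0/(\lambda_0+\lambda_1)$. Then $\Lambda_\y$ lies in the closed interval with endpoints
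\[
(1-s)\beta_0\Big(1-\frac{c_0}{a_0}\Big)+s\beta_1\Big(1-\frac{c_1}{a_1}\Big)
\qquad\text{and}\qquad
\beta_s\Big(1-\frac{c_s}{a_s}\Big).
\]
\end{proposition}

\begin{proof}
Label the environments so that $p_1\le p_0$. Under $\mu$, the states $0$ and $1$ have probabilities $1-s$ and $s$. Let $m_i$ be the conditional mean of $x$ in state $i$. Since $g_i$ is affine,
\begin{equation}\label{eq:aff}
\Lambda_\y=(1-s)g_0(m_0,0)+sg_1(m_1,0).
\end{equation}
Invariance gives $\int\mathcal L\psi\,d\mu=0$ for smooth $\psi$, where
\[
\mathcal L\psi(x,i)=xf_i(x,0)\,\partial_x\psi(x,i)+\lambda_i\big(\psi(x,1-i)-\psi(x,i)\big).
\]
The choices $\psi=\log x$ and $\psi=x\Ind_{\{i=0\}}$ yield
\begin{gather}
(1-s)f_0(m_0,0)+sf_1(m_1,0)=0,\label{eq:line}\\
\frac{\lambda_0\lambda_1}{\lambda_0+\lambda_1}(m_0-m_1)=\int xf_0(x,0)\,\mu(dx,0)\ge0.\notag
\end{gather}
The inequality holds because $x\le p_0$ on the support of $\mu$. Equation \eqref{eq:line} puts $(m_0,m_1)$ on a line of negative slope through $(p_0,p_1)$ and $(p_s,p_s)$. As $m_1\le m_0\le p_0$, it lies between these two points. At these points the affine expression \eqref{eq:aff} takes the two stated values.
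\end{proof}

Since $\E_0,\E_1$ favor $\x$, the first endpoint is negative, and its mirror for $\Lambda_\x$ is positive. We obtain the following fact, first proved in \cite{MZ}.

\begin{corollary}\label{cor:sign}
Let $s=\lambda_0/(\lambda_0+\lambda_1)$. If $\Lambda_\y>0$, then $a_s>c_s$. If $\Lambda_\x<0$, then $b_s>d_s$.
\end{corollary}

The next lemma is the classical exclusion principle.

\begin{lemma}\label{lem:excl}
If $\E_s$ is favorable to $\x$, then $\Phi^s_t\to(p_s,0)$ uniformly on $K\cap\{x\ge\eps\}$, for each $\eps>0$.
\end{lemma}

\begin{proof}
Along the flow, when $y>0$,
\[
\frac{d}{dt}\Big(\frac{\log y}{\beta_s}-\frac{\log x}{\alpha_s}\Big)=-(c_s-a_s)x-(d_s-b_s)y,
\]
which is bounded above on $K$ by a negative constant. Hence $y\to0$ uniformly. As $x+y\ge\eta$, also $y/x\to0$ uniformly. Equation \eqref{eq:lin}, written for $\E_s$, now gives $1/x\to a_s$ uniformly.
\end{proof}

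We say that $m\in K$ can be \emph{steered} to $m'$ in time $T$ if, for some measurable $\sigma:[0,T]\to[0,1]$, the solution of $\dot w_t=F_{\sigma(t)}(w_t)$ with $w_0=m$ satisfies $w_T=m'$. The following is a uniform version of the easy half of the support theorem in \cite{BLMZ}.

\begin{lemma}\label{lem:steer}
For all $T,\eps>0$ there is $q>0$ such that, whenever $m$ can be steered to $m'$ in time $T$,
\[
P_T\big((m,i),\,B(m',\eps)\times\{j\}\big)\ge q\qquad(i,j\in\{0,1\}).
\]
\end{lemma}

\begin{proof}
Put $N_t=(X_t,Y_t)$ and $\Delta_t=\int_0^t(I_r-\sigma(r))\,dr$. Then
\[
N_t-w_t=\int_0^t\big(F_{I_r}(N_r)-F_{I_r}(w_r)\big)\,dr+\int_0^t(F_1-F_0)(w_r)\,d\Delta_r.
\]
Integration by parts in the last term and Gronwall's lemma give $|N_T-m'|\le C_T\sup_{t\le T}|\Delta_t|$, with $C_T$ independent of $m$ and $\sigma$.

Cut $[0,T]$ into $n$ steps of length $h$. From either state, $I$ has positive probability to end a step in state $j$ after spending in state $1$ a time that belongs to any given open subinterval of $[0,h]$. Cover $[0,h]$ by finitely many short intervals. We find $q_h>0$ such that, from either state and for every target in $[0,h]$, the step ends in $j$ with that time within $h^2$ of the target, with probability at least $q_h$. On each step take the integral of $\sigma$ as the target. With probability at least $q_h^n$ we then have $I_T=j$ and $\sup|\Delta_t|\le nh^2+h=(T+1)h$. It remains to take $h$ small.
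\end{proof}

\section{Extinction}\label{sec:ext}

Let $\Ext_\y$ be the event on which the following three properties hold:
\begin{itemize}
\item $\frac1t\log Y_t\to\Lambda_\y$;
\item the limit set of $(X_t,Y_t)$ is $[p_0,p_1]\times\{0\}$;
\item $\Pi_t\to\mu$ weakly.
\end{itemize}
Define $\Ext_\x$ in the mirror way, using $\Lambda_\x$, $\{0\}\times[1/d_0,1/d_1]$ and $\hat\mu$. The two events are disjoint.

\begin{theorem}[Extinction]\label{th:ext}
Let $z=(x,y,i)\in M_+$.
\begin{description}
\item[(a)] If $\Lambda_\x>0>\Lambda_\y$, then $\PP_z(\Ext_\y)=1$.
\item[(b)] If $\Lambda_\x<0<\Lambda_\y$, then $\PP_z(\Ext_\x)=1$.
\item[(c)] If $\Lambda_\x<0$ and $\Lambda_\y<0$, then $\PP_z(\Ext_\x)+\PP_z(\Ext_\y)=1$ and $\PP_z(\Ext_\y)>0$. Moreover, $\PP_z(\Ext_\x)>0$ if $x$ is small enough, or if some $\E_s$ is favorable to $\y$. The latter condition holds whenever case (b) occurs for some choice of the jump rates.
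\end{description}
\end{theorem}

\subsection{Proof of Theorem \ref{th:ext}}

\begin{lemma}\label{lem:cond}
For $z\in M_+$, the events $\{Y_t\to0\}$ and $\Ext_\y$ coincide $\PP_z$-almost surely. They have probability zero if $\Lambda_\y>0$.
\end{lemma}

\begin{proof}
Suppose $Y_t\to0$. Then $Y_t/X_t\to0$ because $X_t+Y_t\ge\eta$, so $\xi_t-X_t\to0$ by \eqref{eq:comp}. Formula \eqref{eq:log} gives the first property of $\Ext_\y$, and Lemma \ref{lem:axis} applied to $\xi$ gives the other two. Conversely, the second property implies $Y_t\to0$. Since $Y$ is bounded, the first property is impossible when $\Lambda_\y>0$.
\end{proof}

\begin{lemma}\label{lem:local}
If $\Lambda_\y<0$, there is $\delta>0$ such that $\PP_z(Y_t\to0)\ge1/2$ for all $z\in M_+$ with $y\le\delta$.
\end{lemma}

\begin{proof}
Let $\eps\le\eta/2$. As long as $Y$ has stayed below $\eps$, we have $X\ge\eta/2$, so \eqref{eq:comp} and \eqref{eq:log} give
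\[
Y_t\le y\,G_t,\qquad G_t=\exp(A_t+C+C\eps t),
\]
with $C$ independent of $\eps$. Fix $\eps$ with $C\eps<-\Lambda_\y$. Then $G_t\to0$ almost surely, so $S=\sup_tG_t$ is finite. On the event $\{yS<\eps\}$, the process $Y$ never reaches $\eps$ and therefore tends to $0$. Since $S$ depends only on $I$, this event has probability at least $1/2$ for all small $y$.
\end{proof}

\begin{lemma}\label{lem:global}
Suppose that $\Lambda_\y<0$ and that some $\E_s$ is favorable to $\x$. Then, for all $z\in M_+$,
\[
\PP_z(Y_t\to0)>0\qquad\text{and}\qquad\PP_z(Y_t\to0\text{ or }X_t\to0)=1.
\]
\end{lemma}

\begin{proof}
Let $h(z)=\PP_z(Y_t\to0)$ and $\eps>0$. By Lemma \ref{lem:excl}, $F_s$ carries all of $K\cap\{x\ge\eps\}$ into $\{y<\delta/2\}$ in a fixed time. By Lemmas \ref{lem:steer} and \ref{lem:local}, $h$ is therefore bounded away from $0$ on $M_+\cap\{x\ge\eps\}$.

The Markov property and L\'evy's zero--one law give $h(Z_n)\to\Ind_{\{Y_t\to0\}}$ almost surely. So, outside $\{Y_t\to0\}$, we have $h(Z_n)\to0$, which forces $X_n\to0$. As $|\dot X|\le CX$, it follows that $X_t\to0$.
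\end{proof}

We can now prove the theorem. By Lemma \ref{lem:cond} and its mirror, $\Ext_\y$ and $\Ext_\x$ may be replaced by $\{Y_t\to0\}$ and $\{X_t\to0\}$.

(a) Apply Lemma \ref{lem:global} with $s=0$. The mirror of Lemma \ref{lem:cond} excludes $X_t\to0$.

(b) By Corollary \ref{cor:sign}, some $\E_s$ is favorable to $\y$. Apply the mirror of Lemma \ref{lem:global}. Lemma \ref{lem:cond} excludes $Y_t\to0$.

(c) Lemma \ref{lem:global} with $s=0$ gives the first two claims. The two sufficient conditions for $\PP_z(\Ext_\x)>0$ come from the mirrors of Lemmas \ref{lem:local} and \ref{lem:global}. The last claim is Corollary \ref{cor:sign}, applied to the other jump rates. \qed

\section{Persistence}\label{sec:pers}

\begin{theorem}[Persistence]\label{th:pers}
Suppose that $\Lambda_\x>0$ and $\Lambda_\y>0$. Then $Z$ has a unique invariant probability $\Pi$ on $M_+$. There are $\theta,\lambda,D>0$ such that the following hold, with $W(z)=x^{-\theta}+y^{-\theta}$.
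\begin{description}
\item[(i)] $\Pi$ is absolutely continuous with respect to $dx\,dy\otimes(\delta_0+\delta_1)$.
\item[(ii)] $\int W\,d\Pi<\infty$.
\item[(iii)] For every $z\in M_+$, $\Pi_t\to\Pi$ weakly, $\PP_z$-almost surely.
\item[(iv)] For every $z\in M_+$, $t\ge0$ and Borel set $B\subset M_+$,
\[
|P_t(z,B)-\Pi(B)|\le D\,(1+W(z))\,e^{-\lambda t}.
\]
\end{description}
\end{theorem}

\subsection{Proof of Theorem \ref{th:pers}}

We check the two hypotheses of the following form of Harris's theorem, due to Hairer and Mattingly \cite[Theorem 1.2]{HM}.

\begin{theorem}[Harris]\label{th:harris}
Let $Q$ be a Markov kernel and $W\ge0$ a finite measurable function with $QW\le\rho W+L$, where $0<\rho<1$ and $L\ge0$. Suppose that, for some $R>2L/(1-\rho)$, some $q>0$ and some probability $\nu$, we have $Q(z,\cdot)\ge q\nu$ whenever $W(z)\le R$. Then $Q$ has a unique invariant probability $\Pi$, and there are $D>0$ and $\gamma<1$ such that
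\[
|Q^k\phi(z)-\Pi\phi|\le D\gamma^k(1+W(z))\|\phi\|_\infty
\]
for all $z$, all $k\ge0$ and all bounded measurable $\phi$.
\end{theorem}

\begin{lemma}[Drift]\label{lem:drift}
There are $\theta,T,L>0$ and $\rho\in(0,1)$ such that $P_{nT}W\le\rho^nW+L$ on $M_+$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Since $X\le\xi$,
\[
\frac{d}{dt}\frac1{Y_t}=-\frac{\beta_I(1-c_IX_t)}{Y_t}+\beta_Id_I\le-\frac{\dot A_t}{Y_t}+C.
\]
Hence $1/Y_T\le e^{-A_T}/y+C_T$ with $C_T$ deterministic. For $0<\theta\le1$ the map $u\mapsto u^\theta$ is subadditive, so
\[
\EE_z\big[Y_T^{-\theta}\big]\le\EE_i\big[e^{-\theta A_T}\big]\,y^{-\theta}+C_T^\theta .
\]
By dominated convergence, $\EE_i[A_T]/T\to\Lambda_\y>0$. So $\EE_i[A_T]>0$ for $i=0,1$ once $T$ is large. Differentiating at $\theta=0$, we get $\EE_i[e^{-\theta A_T}]<1$ for all small $\theta>0$. The mirror argument applies to $X$. With a common choice of $T$ and then of $\theta$, we obtain $P_TW\le\rho W+L_0$ for some $\rho<1$ and $L_0>0$. Iterate, and set $L=L_0/(1-\rho)$.
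\end{proof}

\begin{lemma}[Minorization]\label{lem:doeblin}
There is an absolutely continuous probability $\nu$ on $M_+$ with the following property. For every compact $H\subset M_+$ and every large enough $t$, there is $q>0$ such that $P_t(z,\cdot)\ge q\nu$ for all $z\in H$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:sign} there is $s\in(0,1)$ with $a_s>c_s$. Then $a_0\ne a_1$, since otherwise $a_s<\min(c_0,c_1)\le c_s$. Label the environments so that $p_1<p_s<p_0$.

\smallskip
\emph{Step 1: a zero of an averaged field.}
Let $\bar y>0$ be defined by $f_0(p_s,\bar y)=0$. On the vertical segment $\{p_s\}\times[0,\bar y]$ we have $f_0\ge0>f_1$. There the weight
\[
\sigma(y)=\frac{f_0}{f_0-f_1}(p_s,y)\in[0,1)
\]
cancels the horizontal motion:
\[
F_{\sigma(y)}(p_s,y)=(0,\;y\,k(y)),\qquad k=(1-\sigma)g_0+\sigma g_1 .
\]
At the bottom of the segment, $\sigma(0)=s$ and $k(0)=\beta_s(1-c_s/a_s)>0$. At the top, $\sigma(\bar y)=0$ and $k(\bar y)=g_0(p_s,\bar y)<0$, because $c_0p_s+d_0\bar y>a_0p_s+b_0\bar y=1$. Let $y^*\in(0,\bar y)$ be the first zero of $k$, and put $e=(p_s,y^*)$ and $\sigma^*=\sigma(y^*)$. Then $F_{\sigma^*}(e)=0$. Under the feedback $\sigma(y)$, the points $(p_s,y)$ with $\delta\le y<y^*$ converge to $e$, uniformly for each $\delta>0$.

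\smallskip
\emph{Step 2: reaching $e$.}
The $F_1$-orbit of $(p_0,0)$ runs along the axis toward $(p_1,0)$, so at some time $t_1$ it is strictly to the left of $p_s$. By continuity, $(p_0,0)$ has a neighborhood from which every $F_1$-orbit meets the line $x=p_s$ before time $t_1$, at a height below $y^*$. By Lemma \ref{lem:excl}, $F_0$ carries all points of $H$ into this neighborhood in a fixed time $t_0$.

So follow $F_0$ for time $t_0$, then $F_1$ until the line $x=p_s$ is met, and then the feedback of Step 1. The height at which the line is met is bounded below uniformly on $H$, since $|\dot y|\le Cy$ and the elapsed time is at most $t_0+t_1$. These paths therefore converge to $e$ uniformly on $H$. By Lemma \ref{lem:steer}, for every neighborhood $U$ of $e$,
\begin{equation}\label{eq:reach}
\inf_{z\in H}P_t(z,U\times\{0\})>0\qquad\text{for all large }t.
\end{equation}

\emph{Step 3: two jumps produce a density.}
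We have $\det(F_0,F_1)=xy\,(f_0g_1-f_1g_0)$. At $(p_1,0)$ the last factor is nonzero, because there $f_1=0$ and $f_0>0>g_1$. By Lemma \ref{lem:excl}, $\Phi^1_t(e)\to(p_1,0)$. Hence we can fix $\tau>0$ such that $F_0$ and $F_1$ are linearly independent at $e'=\Phi^1_\tau(e)$.

If $Z$ starts at $(m,0)$ and jumps exactly twice before time $\tau$, at times $u<v$, then $Z_\tau=(\Psi_m(u,v),0)$, where
\[
\Psi_m(u,v)=\Phi^0_{\tau-v}\circ\Phi^1_{v-u}\circ\Phi^0_u(m).
\]
The relation $F_{\sigma^*}(e)=0$ reads $(F_0-F_1)(e)=-F_1(e)/(1-\sigma^*)$, and $D\Phi^1_\tau(e)F_1(e)=F_1(e')$. So, at $(u,v)=(0,\tau)$,
\[
\partial_u\Psi_e=D\Phi^1_\tau(e)\,(F_0-F_1)(e)=-\frac{F_1(e')}{1-\sigma^*},
\qquad
\partial_v\Psi_e=F_1(e')-F_0(e').
\]
These vectors are independent. By continuity, $D\Psi_e$ is also invertible at some point of the open triangle $\{0<u<v<\tau\}$.

Apply the inverse function theorem to $(m,u,v)\mapsto(m,\Psi_m(u,v))$ there. It gives a neighborhood $U$ of $e$ and a nonempty open set $V$ such that each $\Psi_m$, $m\in U$, maps an open part of the triangle diffeomorphically onto $V$, with Jacobian bounded uniformly in $m$. On the event of exactly two jumps, $(u,v)$ has density $\lambda_0\lambda_1e^{-\lambda_0(\tau-v+u)-\lambda_1(v-u)}$, which is bounded below. A change of variables gives $q_0>0$ with
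\[
P_\tau((m,0),\cdot)\ge q_0\,\nu\qquad(m\in U),
\]
where $\nu$ is the uniform law on $V\times\{0\}$. Together with \eqref{eq:reach}, this proves the lemma.
\end{proof}

\paragraph{Existence, uniqueness and assertion (iv).}
Fix $R>2L/(1-\rho)$. The set $H=\{W\le R\}$ is a compact subset of $M_+$. By Lemmas \ref{lem:drift} and \ref{lem:doeblin}, Theorem \ref{th:harris} applies to $Q=P_{nT}$ for $n$ large. Let $\Pi$ be the invariant probability of $Q$. Each $\Pi P_t$ is also $Q$-invariant, so it equals $\Pi$. Thus $\Pi$ is the unique invariant probability of $Z$ on $M_+$. To get (iv), write $t=knT+r$ with $0\le r<nT$ and take $\phi=P_r\Ind_B$.

\paragraph{Assertion (ii).}
For $N>0$ and any $z\in M_+$, assertion (iv) and Lemma \ref{lem:drift} give $\Pi(W\wedge N)=\lim_kP_{kT}(W\wedge N)(z)\le L$. Letting $N\to\infty$ gives $\Pi W\le L$.

\paragraph{Assertion (iii).}
Let $h(z)=\PP_z(\Pi_t\to\Pi)$. By (iv), the stationary process is ergodic, so $\Pi h=1$ by Birkhoff's theorem. The event $\{\Pi_t\to\Pi\}$ is shift invariant, so $h=P_th$. By (iv) again, $h(z)=\lim_tP_th(z)=\Pi h=1$ for every $z\in M_+$.

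\paragraph{Assertion (i).}
The argument is standard (see \cite{BH}). Let $\Pi_a$ be the absolutely continuous part of $\Pi$. It is nonzero, because $\Pi=\Pi Q\ge q\,\Pi(H)\,\nu$ and $\Pi(H)\ge1-L/R>0$. For a fixed path of $I$, the map $(X_0,Y_0)\mapsto(X_t,Y_t)$ is a diffeomorphism onto its image. Hence $\Pi_aP_t$ is absolutely continuous. It is dominated by $\Pi$, and therefore by $\Pi_a$. The masses agree, so $\Pi_aP_t=\Pi_a$. Uniqueness now gives $\Pi=\Pi_a$. \qed

\section{Illustrations}\label{sec:ill}

For completeness we recover two further facts from \cite{BL}: the rates can be computed, and all four sign patterns occur. Let $s=\lambda_0/(\lambda_0+\lambda_1)$ and $\gamma_i=\lambda_i/\alpha_i$.

If $a_0=a_1$, then $m_0=m_1=p_s$ in \eqref{eq:aff}, so $\Lambda_\y=\beta_s(1-c_s/a_s)$. Otherwise write $1/x=a_0+(a_1-a_0)u$, as in \cite{MZ}, so that $\dot u=\alpha_I(I-u)$. With $\chi(u)=u^{\gamma_0}(1-u)^{\gamma_1}$ and a common normalizing factor,
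\[
\mu(du,0)\propto\frac{\chi(u)}{\alpha_0u}\,du,\qquad
\mu(du,1)\propto\frac{\chi(u)}{\alpha_1(1-u)}\,du\qquad(0<u<1).
\]
Indeed, for $\psi$ of class $C^1$, the integral of $\mathcal L\psi$ against this measure is proportional to $\int_0^1\big(\chi\,(\psi(\cdot,1)-\psi(\cdot,0))\big)'du=0$. This proves invariance, since $P_t$ preserves $C^1$ functions. Thus $u$ has law $\mathrm{Beta}(\gamma_0,\gamma_1+1)$ in state $0$ and law $\mathrm{Beta}(\gamma_0+1,\gamma_1)$ in state $1$. Formula \eqref{eq:aff} then expresses $\Lambda_\y$ through explicit integrals, and its mirror does the same for $\Lambda_\x$.

Let the jump rates tend to infinity with $s$ fixed. The two Beta laws concentrate at the same point, so $m_0-m_1\to0$. By \eqref{eq:line} and \eqref{eq:aff}, and their mirrors,
\[
\Lambda_\y\to\beta_s(1-c_s/a_s),\qquad\Lambda_\x\to\alpha_s(1-b_s/d_s).
\]
Now take $s=1/2$ and, as in the examples of \cite{BL}, $\alpha_0=\beta_1=1$ and $\alpha_1=\beta_0=5$. Then $a_s=(a_0+5a_1)/6$ and $c_s=(5c_0+c_1)/6$. The choice $(a_0,c_0,a_1,c_1)=(1,2,3,4)$ gives $a_s>c_s$, and the choice $(1,2,1,2)$ gives $a_s<c_s$. The same two choices for $(b_0,d_0,b_1,d_1)$ give $b_s>d_s$ and $b_s<d_s$. In all four combinations $\E_0$ and $\E_1$ favor $\x$, and under fast switching they realize the four cases (a)--(d).

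\end{document}
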